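# JKO schemes with general costs: convergence on stochastically complete manifolds and sharp error estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rankin and Wong proved that the JKO scheme for the Fokker–Planck equation converges weakly when the squared distance is replaced by a cost inducing the same metric, under several global hypotheses. We prove strong convergence, for all integrable data, on every stochastically complete weighted manifold. Away from the diagonal the cost need only be continuous and positive and satisfy a mild tail condition. On compact manifolds, with or without boundary, we prove two optimal error estimates, both uniform in time. For regular positive data the error is $O(\tau)$ in the supremum norm. For Lipschitz costs and arbitrary initial measures, the total variation error after $n$ steps is $O(\log n/n)$, and the logarithm cannot be removed.

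## 1. Introduction

### Setting

Let $(\tilde M,g)$ be a connected smooth Riemannian manifold of dimension $N$, without boundary and not necessarily complete. Let $M$ be either $\tilde M$ or a connected compact domain in $\tilde M$ with smooth boundary and outer normal $\mathbf n$. Write $d$ for the intrinsic distance of $M$. For $\psi\in C^\infty(\tilde M)$ put
$$m=e^{-\psi}\mathrm{vol},\qquad L=\Delta-\langle\nabla\psi,\nabla\,\cdot\,\rangle,\qquad H(f)=\int f\log f\,dm .$$
Densities, and integrals with no measure indicated, refer to $m$. We identify $f$ with $fm$ and write $\|\cdot\|_1$ for both the $L^1$ norm and the total variation norm.

Let $P_t=e^{tL}$ be the heat semigroup: the Neumann one if $\partial M\ne\emptyset$, and the minimal one otherwise. Then $\rho=e^{-\psi}P_tf_0$ solves $\partial_t\rho=\Delta\rho+\operatorname{div}(\rho\nabla\psi)$. We call $M$ *stochastically complete* if $P_t1=1$. This is automatic when $M$ is compact.

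The cost $c$ is always assumed to satisfy the following.

**(C1)** $c$ is continuous on $\tilde M\times\tilde M$, zero on the diagonal and positive off it. It is smooth near the diagonal, and $-c_{x^iy^j}(x,x)=g_{ij}(x)$.

**(C2)** If $M$ is noncompact, there is $\tau_0>0$ such that, for every compact $K$, the function $c_K(x)=\min_{y\in K}c(x,y)$ satisfies
$$\liminf_{x\to\infty}c_K(x)>0,\qquad \int e^{-c_K/\tau_0}\,dm<\infty .$$
Here $x\to\infty$ means that $x$ leaves every compact set. For compact $M$ we set $\tau_0=\infty$.

Let $\mathcal T_c(f,\mu)$ be the infimum of $\int c\,d\pi$ over plans with first marginal $f$ and second marginal $\mu$. One step of the scheme from $\mu\in\mathcal P(M)$ is the problem
$$\text{minimize}\quad H(f)+\tau^{-1}\mathcal T_c(f,\mu)\tag{1}$$
over probability densities with $f\log f\in L^1$ and $\mathcal T_c(f,\mu)<\infty$. For $\mu=\delta_y$ the infimum is $-\log\int e^{-c(\cdot,y)/\tau}dm$. So the integrability in (C2) is a locally uniform version of a condition necessary for (1) to be solvable.

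For $0<\tau<\tau_0$, Section 2 constructs a unique $\|\cdot\|_1$-contraction $J=J_\tau$ on $\mathcal P(M)$ such that $J\mu$ is the unique minimizer of (1) whenever a minimizer exists. One always exists when $\mu$ has compact support.

### Previous results

*Convergence.* The scheme is due to Jordan, Kinderlehrer and Otto [JKO]. Zhang [Z] and Erbar [E] treated $c=d^2/2$ under a lower Ricci bound. For general costs on manifolds, the best result I know is that of Rankin and Wong [RW, Theorem 1]. They prove weak $L^1$ convergence at each time, without a rate, under these hypotheses:

- $c$ is globally smooth and twisted in both variables, and $\det c_{x^iy^j}\ne0$ everywhere;
- $\tilde M$ is $c$-convex, and $\lambda d^2\le c\le\Lambda d^2$;
- $M$ is a compact domain with nonempty boundary, or is complete with Ricci curvature bounded below;
- $\psi\ge0$ and $|\nabla\psi|\le C(1+\psi)$, and the datum has finite entropy and second moment.

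These hypotheses exclude all closed manifolds. In [RW, Section 7] the authors ask whether they can be relaxed, and whether the Ma–Trudinger–Wang condition would give rates.

*Rates and strong convergence.* For the quadratic cost, [AGS, Chapter 4] gives Wasserstein errors $O(\tau^{1/2})$ for data of finite energy and $O(\tau)$ for data of finite slope, assuming semiconvexity along generalized geodesics. Muratori and Savaré [MS] obtain orders $1/4$ and $1/2$ for metric flows satisfying an evolution variational inequality. The paper [AFSS] treats abstract costs satisfying convexity and compatibility conditions, with errors measured by the cost. Strong convergence without rates is known for the quadratic cost on Euclidean domains and tori [JKO, L, JKT, ST, C].

### New results

**Theorem A.** Suppose $M$ is stochastically complete. For every probability density $f_0$ and every $T<\infty$,
$$\lim_{\tau\to0}\ \sup_{0\le t\le T}\big\|J_\tau^{\lceil t/\tau\rceil}f_0-P_tf_0\big\|_1=0 .$$

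Stochastic completeness is also necessary for this conclusion, since the scheme conserves mass.

**Theorem B.** Let $M$ be compact. Let $f_0\in C^{2,\alpha}(M)$, $0<\alpha<1$, be a positive probability density with $\partial_{\mathbf n}f_0=0$ on $\partial M$. Then
$$\sup_{n\ge0}\|J_\tau^nf_0-P_{n\tau}f_0\|_\infty\le C\tau\qquad(0<\tau\le1).$$

**Theorem C.** Let $M$ be compact and let $c$ be Lipschitz on $M\times M$. There is $C=C(M,g,\psi,c)$ such that
$$\sup_{\mu\in\mathcal P(M)}\|J_\tau^n\mu-P_{n\tau}\mu\|_1\le C\,\frac{\log(n+1)}n\qquad(n\ge1,\ 0<\tau\le1).$$

Both rates are optimal (Section 7). Neither needs the Ma–Trudinger–Wang condition or any convexity of $M$ or $\psi$. To my knowledge they are new even for the classical scheme for the heat equation on a torus or a ball.

Theorem A covers both settings of [RW], for connected $M$ and $\psi$ smooth up to the boundary. Their inverse temperature is removed by scaling. In their noncompact case $m(B_R)\le Ce^{CR}$ and $c\ge\lambda d^2$, which give (C2), and stochastic completeness follows from the volume test [G, Theorem 11.8]. The same test shows that Theorem A applies whenever $M$ is complete, $m(B_R)\le Ce^{CR^2}$ and $c\ge\lambda d^2$.

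Theorem A also covers the Dirichlet cost of [RW, Section 7] on the whole simplex, for any $\psi\geq 0$. In logarithmic coordinates that cost is translation invariant and grows linearly, so it satisfies (C2) but not $c\ge\lambda d^2$. For Bregman costs we obtain the following statement, which assumes neither geodesic completeness nor a curvature bound.

**Corollary D.** Let $\mathcal O\subset\mathbb R^N$ be open and convex. Let $\varphi,V\in C^\infty(\mathcal O)$ satisfy $D^2\varphi>0$, $D\varphi(\mathcal O)=\mathbb R^N$, and $V\ge a|x|-C$ for some $a>0$. Then Theorem A holds for $M=\mathcal O$, $g=D^2\varphi$, $m=e^{-V}dx$ and
$$c(x,y)=\varphi(x)-\varphi(y)-D\varphi(y)\cdot(x-y).$$

### Method

We treat $J$ as a monotone scheme, in the spirit of Barles and Souganidis [BS]. The $L^1$ contraction for JKO steps is due to Jacobs, Kim and Tong [JKT], and Léger and Sylvestre [LS] proved comparison without a twist condition. We prove a localized version and combine it with barriers. Theorem C also uses the discrete weak formulation of [JKO, RW], and a curvature-free substitute for the HWI inequality of Otto and Villani [OV].

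Throughout, $t_k=k\tau$. Constants $C$ never depend on $\tau$, $k$ or $n$.

## 2. The scheme and its comparison principle

Fix $\tau<\tau_0$. Let $\Omega\subset M$ be closed, and let $w:\Omega\to(0,\infty]$ be Borel and integrable. Call a measure $\pi$ on $\Omega\times\Omega$ *adapted to $w$* if its first marginal is at most $wm$ and, for $\pi$-a.e. $(x,y)$,
$$x\ \text{ minimizes }\ \tau\log w+c(\cdot,y)\ \text{ over }\Omega .$$

**Lemma 1.** If $\mu$ has compact support, (1) has a minimizer. For any $\mu$, if $f$ is a minimizer and $\pi$ is an optimal plan for $\mathcal T_c(f,\mu)$, then $\pi$ is adapted to a version of $f$ on $M$. If $c$ is Lipschitz, this version satisfies $\operatorname{Lip}(\tau\log f)\le\operatorname{Lip}c$.

*Proof.* Let $K=\operatorname{supp}\mu$ be compact, and let $m_K=Z^{-1}e^{-c_K/\tau_0}m$ be normalized to mass one. Over plans $\pi$ with second marginal $\mu$ and free first marginal $f$, minimize
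$$\operatorname{KL}(f\,|\,m_K)+\int\Big(\frac{c(x,y)}\tau-\frac{c_K(x)}{\tau_0}\Big)d\pi-\log Z .$$
The integrand is at least $(\tau^{-1}-\tau_0^{-1})c$. So this functional is narrowly lower semicontinuous with tight sublevel sets, and it attains its minimum. It is finite exactly when $f\log f\in L^1$ and $\int c\,d\pi<\infty$, and it then equals $H(f)+\tau^{-1}\int c\,d\pi$. This proves existence.

Now let $f,\pi$ be optimal for an arbitrary $\mu$. Take relatively compact Borel sets $E\subset M\times M$ and $S\subset M$ of positive measure for $\pi$ and $m$ respectively. Let $f_E\le f$ and $\mu_E$ be the marginals of $1_E\pi$, and put $\sigma=1_S/m(S)$. For $0<s\le1$, the plan $\pi-s1_E\pi+s\,\sigma\otimes\mu_E$ has marginals $f+s(\pi(E)\sigma-f_E)$ and $\mu$.

Use this plan as a competitor, divide by $s$, and let $s\downarrow0$. The difference quotients of the convex function $z\log z$ are monotone, so monotone convergence gives
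$$0\le\int_E\int_S\big[\tau\log f(z)+c(z,y)-\tau\log f(x)-c(x,y)\big]\,dm(z)\,d\pi(x,y).$$
Hence $\log f\in L^1_{\rm loc}$, and the bracket is nonnegative $\pi\otimes m$-a.e.

Let $\Gamma$ be a set of full $\pi$-measure on which $0<f(x)<\infty$ and the bracket is nonnegative for a.e. $z$. Define
$$\tau\log\tilde f(z)=\sup_{(x,y)\in\Gamma}\big[\tau\log f(x)+c(x,y)-c(z,y)\big].$$
A supremum of continuous functions on $M$ equals the supremum of a countable subfamily, so $\tilde f\le f$ a.e. Taking $z=x$ gives $\tilde f\ge f$ a.e. for $fm$, and hence for $m$. This version has the stated properties. ∎

**Lemma 2.** Let $f$ minimize (1) for $\mu$. Let $\pi'$ be adapted to $w$ on $\Omega$, with second marginal $\nu$.

(a) If $\Omega=M$, then $\int(f-w)_+\le(\mu-\nu)_+(M)$.

(b) If the first marginal of $\pi'$ equals $1_\Omega wm$, then
$$\int_\Omega(w-f)_+\le(\nu-\mu)_+(M)+\operatorname{Out}(w),$$
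where
$$\operatorname{Out}(w)=\int_{M\setminus\Omega}\ \sup_{y\in\Omega}w(y)e^{-c(x,y)/\tau}\,dm(x).$$

*Proof.* Take $\pi$ as in Lemma 1. Disintegrate $\pi=q_y(dx)\mu(dy)$ and $\pi'=q'_y(dx')\nu(dy)$. Consider $(\mu\wedge\nu)$-a.e. $y$, $q_y$-a.e. $x$ and $q'_y$-a.e. $x'$. If $x\in\Omega$, adding the two minimality inequalities gives
$$f(x)/w(x)\le f(x')/w(x').\tag{2}$$

(a) Let $B=\{f>w\}$. By (2), $x\in B$ implies $x'\in B$, so $q_y(B)\le q'_y(B)$. Integrating in $y$ gives $\int_Bf\le\int_Bw+(\mu-\nu)_+(M)$.

(b) Let $A=\{w>f\}\subset\Omega$, and suppose $x'\in A$. If $x\in\Omega$, then $x\in A$ by (2). If $x\notin\Omega$, then
$$f(x)e^{c(x,y)/\tau}\le f(x')e^{c(x',y)/\tau}\le w(x')e^{c(x',y)/\tau}\le w(y).$$
So $x$ lies in the set $A'\subset M\setminus\Omega$ where $f$ is at most the integrand of $\operatorname{Out}(w)$. Thus $q'_y(A)\le q_y(A\cup A')$, and integrating in $y$ gives (b). ∎

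Apply (a) with $w$ another minimizer. This shows that minimizers are unique and depend on $\mu$ in a $1$-Lipschitz way for $\|\cdot\|_1$. Compactly supported measures are dense in $\mathcal P(M)$ for this norm, so $J$ is defined on all of $\mathcal P(M)$ by continuity. Lemma 2 then holds with $f=J\mu$ for every $\mu$.

## 3. Comparison with a smooth function

Let $\Omega\subset M$ be a connected compact smooth domain; if $M$ is compact we allow $\Omega=M$. Let $\tau\le1$ and $\tau<\tau_0$. For positive $w\in C^3(\Omega)$ set $u=\log w$ and
$$\ell_j(x)=\max_{1\le i\le j}\ \sup\{|\nabla^iu(z)|:\ z\in\Omega,\ d_\Omega(z,x)\le\sqrt\tau\}.$$

**Lemma 3.** There are $\delta,C_0>0$, depending only on $\Omega,g,\psi,c$, with the following property. Suppose $\tau(\ell_1^2+\ell_2)\le\delta$ on $\Omega$, and put
$$\mathcal E[w]=C_0\tau^2\big((\ell_1^2+\ell_2)^2+\ell_1\ell_3\big)w .$$
Let $h$ be any probability density on $M$.

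(a) If $\Omega=M$ and $\partial_{\mathbf n}u>C_0\tau\ell_1^2$ on $\partial\Omega$, then
$$\int(Jh-w)_+\le\int\big(h-w+\tau Lw+\mathcal E[w]\big)_+ .$$

(b) If $\partial_{\mathbf n}u\le-C_0\tau\ell_1^2$ on $\partial\Omega$, then
$$\int_\Omega(w-Jh)_+\le\int_\Omega\big(w-\tau Lw+\mathcal E[w]-h\big)_++\operatorname{Out}(w).$$

*Proof.* We work in finitely many charts. Near $\partial\Omega$ we use boundary normal coordinates, in which $\Omega=\{x^N\ge0\}$, $g_{Nj}=\delta_{Nj}$ and $\partial_{\mathbf n}=-\partial_N$. In particular, short coordinate segments between points of $\Omega$ stay in $\Omega$. Constants in this proof are independent of $C_0$ and of small $\delta$.

By (C1), $c\asymp d_\Omega^2$ on $\Omega\times\Omega$. Near the diagonal,
$$-c_{x^i}(x,y)=g_{ij}(x)(y-x)^j+O(|y-x|^2),\qquad D_x^2c\ge C^{-1}I.\tag{3}$$
By the implicit function theorem, for small $p$ the equation $-D_xc(x,y)=p$ has a unique solution near $x$. It has the form $y=x+g^{-1}p+Q(x,p)$, where $Q$ is smooth and $Q=O(|p|^2)$. Since $\tau|\nabla u|\le\sqrt{\delta\tau}$, taking $p=\tau Du(x)$ defines a map $Y:\Omega\to\tilde M$, independent of the chart, with
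$$Y(x)=x+\tau\nabla u+O(\tau^2|\nabla u|^2),\qquad DY=I+\tau D(\nabla u)+O\big(\tau^2|\nabla u|(|\nabla u|+|\nabla^2u|)\big).\tag{4}$$
Put $\Omega'=Y^{-1}(\Omega)$.

*Step 1: minimality.* For $y\in\Omega$, let $x$ minimize $\Phi_y=\tau u+c(\cdot,y)$ over $\Omega$. Then $c(x,y)\le\tau(u(y)-u(x))$. This gives first $d_\Omega(x,y)\le C\sqrt{\delta\tau}\le\sqrt\tau$, and then
$$d_\Omega(x,y)\le C\tau\ell_1(x).\tag{5}$$
By (3) and $\tau\ell_2\le\delta$, the function $\Phi_y$ is strictly convex on a convex coordinate neighbourhood of $y$ in $\Omega$ of fixed size. For small $\delta$, this neighbourhood contains all minimizers and all points of $Y^{-1}(y)$. A point of $Y^{-1}(y)$ is critical for $\Phi_y$, so it is the unique global minimizer.

Hence $Y$ is injective on $\Omega'$, and $\pi'=(\mathrm{id},Y)_\#(1_{\Omega'}wm)$ is adapted to $w$. Let $\nu$ be its second marginal.

*Step 2: the density of $\nu$.* For $x\in\Omega'$ and $y=Y(x)$ we have $\nu(y)=w(x)/\operatorname{Jac}Y(x)$, with the Jacobian taken relative to $m$. The segment $[x,y]$ lies within distance $\sqrt\tau$ of $y$. Writing $\ell_j=\ell_j(y)$, we get from (4)
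$$\begin{aligned}
\log\operatorname{Jac}Y(x)&=\tau Lu(x)+O(\tau^2\ell_2^2),\\
u(y)-u(x)&=\tau|\nabla u|^2(x)+O(\tau^2\ell_1^2\ell_2),\\
(Lu+|\nabla u|^2)(x)&=(Lw/w)(y)+O\big(\tau\ell_1(\ell_3+\ell_1\ell_2)\big).
\end{aligned}$$
The sum of the first two lines is $-\log(\nu/w)(y)$, and it is $O(\tau(\ell_1^2+\ell_2))$. Exponentiating and using the third line gives, for large $C_0$,
$$|\nu-(w-\tau Lw)|\le\mathcal E[w]\quad\text{on }Y(\Omega').\tag{6}$$
On the rest of $\Omega$ we have $\nu=0\le w-\tau Lw$, because $\tau|Lw|\le C\delta w$.

*Step 3: proof of (a).* Let $y\in\Omega$, and suppose a minimizer $x$ of $\Phi_y$ lies on $\partial\Omega$. Then $\partial_N\Phi_y(x)\ge0$. By (3) and (5),
$$\tau\partial_{\mathbf n}u(x)\le c_{x^N}(x,y)\le-y^N+C|y-x|^2\le C\tau^2\ell_1(x)^2 .$$
For large $C_0$ this contradicts the hypothesis. So $x$ is an interior critical point, and $y=Y(x)$. Thus $Y(\Omega')=\Omega$, and (a) follows from (6) and Lemma 2(a).

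*Step 4: proof of (b).* We show that $\Omega'=\Omega$. Only points $x$ within distance $C\sqrt{\delta\tau}$ of the boundary need checking. Let $\bar x$ be the boundary point with the same tangential coordinates. By (4),
$$Y(x)^N\ge(1-C\delta)x^N-\tau\partial_{\mathbf n}u(\bar x)-C\tau^2\ell_1(\bar x)^2\ge0 .$$
So $Y(x)\in\Omega$, and (b) follows from Step 2 and Lemma 2(b). ∎

## 4. Proof of Theorem B

For compact $M$ we use the standard bounds for the kernel $p_s$ of $P_s$. There is $\gamma>0$ such that, for all $s>0$ and $l\ge1$, with $d=d(x,y)$,
$$\begin{gathered}
C^{-1}e^{-Cd^2/s}\le(s\wedge1)^{N/2}p_s(x,y)\le Ce^{-d^2/(Cs)},\\
(s\wedge1)^{N/2}|\nabla_x^lp_s(x,y)|\le C_l\,s^{-l/2}e^{-\gamma s}e^{-d^2/(C_ls)}.
\end{gathered}\tag{7}$$
For the first line see [GS]. The second follows from it by local Schauder estimates at scale $\sqrt{s\wedge1}$ [LSU, Chapter IV] and, for $s\ge1$, the spectral gap.

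Fix $b\in C^\infty(M)$ with $0\le b\le1$, such that $b=0$ and $\partial_{\mathbf n}b=-1$ on $\partial M$. If there is no boundary, take $b=0$.

Put $f(t)=P_tf_0$ and $h=Lf_0\in C^\alpha$. Then $\partial_tf=P_th$, by the Neumann condition on $f_0$. Since $\int\nabla_x^lp_s(x,y)\,dm(y)=0$, (7) gives $|\nabla^lP_sh|\le Cs^{(\alpha-l)/2}e^{-\gamma s}$. Also $\nabla^lf(t)=-\int_t^\infty\nabla^lP_sh\,ds$. With the decreasing integrable function $\omega(t)=(1+t^{\alpha/2-1})e^{-\gamma t}$, we obtain
$$|\nabla f|+|\nabla^2f|\le Ce^{-\gamma t},\qquad|\nabla^3f|+|\partial_t^2f|\le C\omega(t).$$

Define
$$w_k^\pm=f(t_k)\pm\tau\Big(Ae^{-\gamma t_k}(1-b)+B\int_0^{t_k}\omega\,dt\Big).$$
For $\tau$ small in terms of $A$ and $B$, we have $\frac12\min f_0\le w_k^\pm\le2\max f_0$. For $k\ge1$ we also have $\ell_2\le Ce^{-\gamma t_k}$ and $\ell_3\le C\omega(t_k)$, with $C$ independent of $A$ and $B$.

Since $\pm\partial_{\mathbf n}w_k^\pm=A\tau e^{-\gamma t_k}$, a large $A$ makes $w_k^+$ satisfy the hypothesis of Lemma 3(a), and $w_k^-$ that of Lemma 3(b). By Taylor's formula in time,
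$$\pm\big(w_{k+1}^\pm-\tau Lw_{k+1}^\pm-w_k^\pm\big)-\mathcal E[w_{k+1}^\pm]\ge\big(B-C(1+A)\big)\tau\int_{t_k}^{t_{k+1}}\omega\,dt .$$
Choose $B$ so that the right side is nonnegative. Lemma 3 and induction give $w_k^-\le J^kf_0\le w_k^+$ for all $k$. This proves the theorem for small $\tau$.

For the remaining $\tau\le1$ it suffices that $J^kf_0\le\max f_0$. This is Lemma 2(a) with constant $w$ and the diagonal plan. ∎

## 5. Proofs of Theorem A and Corollary D

Both $J$ and $P_t$ are $L^1$ contractions, and $P_t$ is strongly continuous on $L^1$. It therefore suffices to treat a dense set of data, at the times $t_k\le T$. For compact $M$, Theorem B does this.

Let $M$ be noncompact, let $f_0\in C_c^\infty(M)$ be a probability density, and put $f_k=J^kf_0$. Fix $\varepsilon>0$.

*A compactly supported subsolution.* Let $h(t)$ be the Dirichlet heat flow of $f_0$ in a smooth relatively compact open set $U\supset\operatorname{supp}f_0$. It is smooth on $[0,T]\times\overline U$, and it increases to $P_tf_0$ as $U$ exhausts $M$. By stochastic completeness we can choose $U$ so that $\int h(T)\ge1-\varepsilon$. The mass of $h(t)$ is nonincreasing, so $\|P_tf_0-h(t)\|_1\le\varepsilon$ on $[0,T]$.

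Let $\eta=\varepsilon/(2m(U))$ and
$$\Phi(s)=\big((s-\eta)_+^{16}+\eta^{16}\big)^{1/16}-\eta\qquad(s\geq0).$$
This function is convex and $C^{15}$, vanishes for $s\le\eta$, and satisfies $s-2\eta\le\Phi(s)\le s$. On bounded sets, $|\Phi^{(j)}|\le C\Phi^{1-j/16}$ for $j\le3$. So $v=\Phi(h)$, extended by zero outside $U$, is $C^{15}$ on $[0,T]\times M$ and satisfies
$$\partial_tv\le Lv,\qquad|\nabla^jv|\le Cv^{1-j/16}\quad(j\le3),\qquad\|P_tf_0-v(t)\|_1\le2\varepsilon .$$

*Comparison.* Take a connected compact smooth domain $\Omega$ whose interior contains $K=\overline U$. On $\Omega$ put $w_k=v(t_k)+\tau^2$. Then $\ell_j\le C\tau^{-j/8}$, and hence $\mathcal E[w_k]\le C\tau^{3/2}$. Since $w_k$ is constant near $\partial\Omega$, Lemma 3(b) applies for small $\tau$.

By (C1) and (C2), $c_K\ge a$ on $M\setminus\Omega$ for some $a>0$. Therefore
$$\operatorname{Out}(w_k)\le\tau^2\int e^{-c_\Omega/\tau_0}+Ce^{-a(1/\tau-1/\tau_0)}\int e^{-c_K/\tau_0}\le C\tau^2 .$$
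From $\partial_tv\le Lv$ we get $w_{k+1}-\tau Lw_{k+1}\le w_k+C\tau^2$. Lemma 3(b) now gives
$$\int_\Omega(w_{k+1}-f_{k+1})_+\le\int_\Omega(w_k-f_k)_++C\tau^{3/2}.$$
As $w_0\le f_0+\tau^2$, it follows that $\int(v(t_k)-f_k)_+\le C\sqrt\tau$ for $t_k\le T$. Both $f_k$ and $P_{t_k}f_0$ have mass one, so
$$\|f_k-P_{t_k}f_0\|_1=2\int(P_{t_k}f_0-f_k)_+\le4\varepsilon+C\sqrt\tau .$$
Let $\tau\to0$ and then $\varepsilon\to0$. ∎

*Proof of Corollary D.* Condition (C1) is clear, and $m$ is finite. Let $K$ be compact and let $K'\subset\mathcal O$ be a compact neighbourhood of $K$. Convexity of $c(\cdot,y)$ gives $c_K\ge\min_{\partial K'\times K}c>0$ outside $K'$. So (C2) holds.

It remains to prove stochastic completeness. Take $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put $\chi_R=\prod_i\chi(\varphi_i/R)$, where subscripts on $\varphi$ denote partial derivatives. Since $D\varphi$ is a diffeomorphism onto $\mathbb R^N$, the function $\chi_R$ has compact support, and $\chi_R\to1$.

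We have $|\nabla\varphi_i|_g^2=\varphi_{ii}$. On each line in direction $e_i$, monotonicity of $\varphi_i$ gives $\int\varphi_{ii}1_{\{|\varphi_i|\le2R\}}dx^i\le4R$. Using $e^{-V}\le Ce^{-a|x|}$ to integrate in the other variables, we get $\int|\nabla\chi_R|_g^2\,dm\le C/R$. For $f\in C_c^\infty$ it follows that
$$\Big|\int\chi_R(P_tf-f)\Big|\le\int_0^t\|\nabla\chi_R\|_2\|\nabla P_sf\|_2\,ds\le t\|\nabla\chi_R\|_2\|\nabla f\|_2\to0 .$$
So $P_t$ conserves mass. ∎

## 6. Proof of Theorem C

All constants in this section are independent of $\mu$. Write $\mu_k=J^k\mu$, with density $f_k$ for $k\ge1$, and put
$$a_k=\tau^{-1}\mathcal T_c(\mu_k,\mu_{k-1}),\qquad e_k=\|\mu_k-P_{t_k}\mu\|_1 .$$
Since $e_n\le2$, we may assume that $n$ is large. Let $\mathcal W_1$ be the $1$-Wasserstein distance. As $c\asymp d^2$, we have $\mathcal W_1(\mu_k,\mu_{k-1})\le C\sqrt{\tau a_k}$.

Steps 1–4 prove the estimate at some index $j\in(n/2,n]$. Step 5 carries it from $j$ to $n$.

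### Step 1. The discrete weak formulation

For $\zeta\in C^2(M)$ define
$$D_k(\zeta)=\int\zeta\,d\mu_{k-1}-\int\zeta f_k-\tau\int\langle\nabla\zeta,\nabla f_k\rangle .$$
By Lemma 1, $u=\log f_k$ is Lipschitz with $\tau|\nabla u|\le C$. For an optimal plan $\pi$,
$$D_k(\zeta)=\int\big[\zeta(y)-\zeta(x)-\tau\langle\nabla\zeta,\nabla u\rangle(x)\big]\,d\pi .$$
For $\pi$-a.e. $(x,y)$, the point $x$ is an interior point of differentiability of $u$, and it minimizes $\tau u+c(\cdot,y)$. In a fixed neighbourhood of the diagonal, (3) then gives $\tau\nabla u(x)=y-x+O(d(x,y)^2)$. Outside that neighbourhood, $d(x,y)$ is bounded below.

In both cases $\tau|\nabla u(x)|\le Cd(x,y)$, and the bracket is at most $C\|\nabla\zeta\|_{C^1}d(x,y)^2$ in absolute value. Consequently
$$\|\nabla f_k\|_1\le C\sqrt{a_k/\tau},\qquad|D_k(\zeta)|\le C\min\big\{\tau a_k\|\nabla\zeta\|_{C^1},\ \sqrt{\tau a_k}\,\|\nabla\zeta\|_\infty\big\}.\tag{8}$$

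### Step 2. An entropy inequality

We claim that, for probability densities $f,\tilde f$ with $f$ positive and Lipschitz,
$$H(f)-H(\tilde f)\le C+C\big(\|\nabla f\|_1\,\mathcal W_1(f,\tilde f)\big)^{1/2}.\tag{9}$$

For $0<r\le1$ and $\nu\in\mathcal P(M)$, define the probability density
$$K_r\nu(x)=\int\frac{e^{-d(x,y)/r}}{Z_r(y)}\,d\nu(y),\qquad Z_r(y)=\int e^{-d(\cdot,y)/r}\,dm\asymp r^N .$$
Its logarithm is $1/r$-Lipschitz, and $\int\tilde f\log K_r\nu\le H(\tilde f)$ by Jensen's inequality. Thus, for every $\sigma\in\mathcal P(M)$,
$$\int\log K_r\nu\,d\sigma\le H(\tilde f)+\mathcal W_1(\sigma,\tilde f)/r.\tag{10}$$

Cover $M$, with bounded overlap, by coordinate cubes $Q\subset M$ of side comparable to $r$. Denote $m$-averages over $Q$ by $(\cdot)_Q$. On $Q$ we have $K_rf\ge f_Q/C$. With $p=1+1/N$, the Sobolev inequality gives $((f^p)_Q)^{1/p}\le C(f_Q+r|\nabla f|_Q)$. By Jensen's inequality for the probability measure proportional to $1_Qf$, and by $\log(1+z^p)\le pz$,
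$$\begin{aligned}
\int_Qf\log_+\frac f{f_Q}&\le N\int_Qf\log\Big(1+\frac{f^{p-1}}{f_Q^{\,p-1}}\Big)\\
&\le N\Big(\int_Qf\Big)\log\Big(1+\frac{(f^p)_Q}{f_Q^{\,p}}\Big)\le C\int_Q(f+r|\nabla f|).
\end{aligned}$$
Summing over $Q$ gives $\int f\log(f/K_rf)\le C+Cr\|\nabla f\|_1$. Adding (10) with $\nu=\sigma=f$ yields
$$H(f)-H(\tilde f)\le C+Cr\|\nabla f\|_1+\mathcal W_1(f,\tilde f)/r .$$
If $0<\mathcal W_1\le\|\nabla f\|_1$, take $r^2=\mathcal W_1/\|\nabla f\|_1$. If $\mathcal W_1>\|\nabla f\|_1$, take $r=1$ and use $\mathcal W_1\le\operatorname{diam}M$. The case $\mathcal W_1=0$ is trivial. This proves (9).

### Step 3. Bounded dissipation on dyadic blocks

Let $B_i=\sum_{2^{i-1}<k\le2^i}a_k$ for $i\ge0$. We claim that
$$\sup_iB_i\le C.\tag{11}$$

For the first step of the scheme, use the competitor $K_r\mu$ with $r=\sqrt\tau$. The plan defining $K_r\mu$ shows that $\mathcal T_c(K_r\mu,\mu)\le C\tau$. Hence $\mathcal W_1(K_r\mu,f_1)\le Cr(1+\sqrt{a_1})$. Minimality and (10), with $\sigma=K_r\mu$, give
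$$H(f_1)+a_1\le H(K_r\mu)+C\le H(f_1)+C+C\sqrt{a_1}.$$
So $B_0=a_1\le C$.

Next choose $k$ in the $i$-th block with $a_k\le2^{1-i}B_i$. Put $l=2^{i+1}$ and $X=\sum_{k<j\le l}a_j$, so that $X\ge B_{i+1}$. By minimality, $a_j\le H(f_{j-1})-H(f_j)$ for $j\ge2$. By Cauchy–Schwarz, $\mathcal W_1(f_k,f_l)\le C\sqrt{\tau lX}$. Now (8) and (9) give
$$X\le H(f_k)-H(f_l)\le C+C(B_iX)^{1/4}.$$
By Young's inequality, $B_{i+1}\le C+CB_i^{1/3}$. This proves (11).

### Step 4. One good index

Let $h$ be smooth with $|h|\le1$, and let $R=(1-\tau L)^{-1}$, with the Neumann condition. Integration by parts gives $D_k(Rh)=\int Rh\,d\mu_{k-1}-\int h\,d\mu_k$. Apply this to the functions $R^{j-k}h$ and sum:
$$\int R^jh\,d\mu-\int h\,d\mu_j=\sum_{k=1}^jD_k(R^{j-k+1}h).$$

We have $R^ih=\mathbb E\,P_{\tau\xi_i}h$, where $\xi_i$ has density $s^{i-1}e^{-s}/(i-1)!$ on $(0,\infty)$. Here $\mathbb E\xi_i=i$, and $\mathbb E\xi_i^{-1}=1/(i-1)$ for $i\ge2$. By (7) and (8),
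$$|D_k(P_{\tau s}h)|\le C\min\{a_k/s,\ \sqrt{a_k/s}\}.$$
Thus $|D_k(R^ih)|\le Ca_k/(i-1)$ for $i\ge2$. For $i=1$, split the expectation at $s=n^{-2}$ and use $a_k\le C$. This gives $|D_k(Rh)|\le C/n+Ca_k\log n$.

By (7), $|\partial_s^2P_{\tau s}h|\le Cs^{-2}$. Taylor's formula about $s=j$ therefore gives, for $j\ge2$,
$$|R^jh-P_{t_j}h|\le C\,\mathbb E\Big[\frac{\xi_j}j-1-\log\frac{\xi_j}j\Big]\le C\,\mathbb E\Big[\frac j{\xi_j}-1\Big]=\frac C{j-1}.$$
Taking the supremum over $h$, we get for $n/2<j\le n$
$$e_j\le C\Big(\frac1n+a_j\log n+\sum_{k<j}\frac{a_k}{j-k}\Big).$$

Sum this over $j\in(n/2,n]$. The coefficient of $a_k$ is at most $C$ for $k\le n/4$, and at most $C\log n$ for $n/4<k\le n$. By (11), the sums of $a_k$ over these two ranges are at most $C\log n$ and $C$ respectively. So $\sum_je_j\le C\log n$, and
$$e_j\le C\,\frac{\log n}n\quad\text{for some }j\in(n/2,n].\tag{12}$$

### Step 5. From the good index to $n$

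Put $t=n\tau$ and $f(s)=P_s\mu$. We will find a smooth $F>0$ and a constant $A\ge1$ with the following properties, for large $n$. For $n/2\le k\le n$, the functions
$$w_k=f(t_k)+\frac AnF$$
satisfy the hypotheses of Lemma 3(a). Moreover, for $s\in[t/2,t]$,
$$\int F\le C,\qquad|LF|\le\frac{CF}t,\qquad|\partial_s^2f(s)|\le\frac{CF}{t^2},\qquad\mathcal E[w_k]\le\frac{CF}{n^2}.\tag{13}$$

Granting this, we have $w_{k+1}-\tau Lw_{k+1}-\mathcal E[w_{k+1}]\ge w_k-CF/n^2$. Lemma 3(a) gives
$$\int(f_{k+1}-w_{k+1})_+\le\int(f_k-w_k)_++Cn^{-2}.$$
Summing from $j$ to $n-1$,
$$e_n=2\int(f_n-f(t))_+\le2\int(f_j-w_j)_++\frac Cn\le e_j+\frac Cn .$$
With (12), this proves the theorem.

It remains to construct $F$. We assume $n\ge A$, and the constants below do not depend on $A$.

**Case $t>1$.** Take $F=2-b/t$. By (7), for $s\ge t/2$ we have $C^{-1}\le f(s)\le C$, and $|\nabla^lf(s)|\le Ct^{-2}$ for $1\le l\le4$. Hence $\ell_3\le C/t$. This gives (13) and $\tau(\ell_1^2+\ell_2)\le C/n$. On the boundary, $\partial_{\mathbf n}\log w_k\ge A/(Cnt)$, while $\tau\ell_1^2\le C/(nt)$. A large $A$ suffices.

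**Case $t\le1$.** Put $r=\sqrt t$ and fix a smooth embedding $\iota$ of $M$ in a Euclidean space. Define
$$F_0(x)=r^{-N}\int\Big(1+\frac{|\iota x-\iota y|^2}{r^2}\Big)^{-N}d\mu(y),\qquad F=F_0\exp\big(Be^{-b/r}\big).$$
Then $\int F_0\le C$ and $|\nabla^lF_0|\le C_lr^{-l}F_0$. On $\partial M$ we have $\partial_{\mathbf n}\log F\ge(B-C)/r$. Fix $B$ so that this is at least $1$. Using (7), we have for $l\ge0$
$$|\nabla^lF|\le C_lr^{-l}F,\qquad|\nabla^lf(s)|\le C_lr^{-l}F\quad(t/4\le s\le t).\tag{14}$$
This gives the first three bounds in (13).

To control logarithmic derivatives where $f$ is small, we prove that
$$|\nabla^lf(s)|\le Cr^{-l}\big(\theta^{-l}f(s)+\theta^4F\big)\qquad(1\le l\le3,\ \ t/2\le s\le t,\ \ 0<\theta\le1).\tag{15}$$
By (7) there is $\kappa\ge1$ such that $|\nabla_x^lp_\sigma|\le C\sigma^{-l/2}p_{\kappa\sigma}$ for $l\le5$ and $\sigma\le1$. Take $\sigma=\theta^2t/(4\kappa)$ and $s'=s-(\kappa-1)\sigma$. Since $f(s')=P_\sigma f(s-\kappa\sigma)$ and $f(s)=P_{\kappa\sigma}f(s-\kappa\sigma)$, we get
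$$|\nabla^lf(s')|+\sigma|\nabla^lLf(s')|\le C\sigma^{-l/2}f(s).$$
Expand $\nabla^lf(s)$ to first order in time about $s'$. By (14), the remainder is at most $C\sigma^2r^{-l-4}F$. This proves (15).

By (14), $F/n\le w_k\le C_1F$. At each point, apply (15) with $\theta^4=w_k/(C_1F)$. We obtain
$$|\nabla^lw_k|\le C\Lambda^lw_k\quad(1\le l\le3),\qquad\text{where }\Lambda=r^{-1}(F/w_k)^{1/4}.$$
Here $\Lambda\ge1/(Cr)$ and $\tau\Lambda^2\le n^{-1/2}$. Also $|\nabla\log\Lambda|\le C\Lambda\le C\tau^{-1/2}$, so $\Lambda$ varies by a bounded factor on balls of radius $\sqrt\tau$. Hence $\ell_l\le C\Lambda^l$, and
$$\tau(\ell_1^2+\ell_2)\le Cn^{-1/2},\qquad\mathcal E[w_k]\le C\tau^2\Lambda^4w_k=CF/n^2 .$$
Finally, on $\partial M$,
$$\partial_{\mathbf n}\log w_k\ge\frac An\,\frac F{w_k},\qquad\tau\ell_1^2\le\frac Cn\Big(\frac F{w_k}\Big)^{1/2}\le\frac{C'}n\,\frac F{w_k}.$$
Choosing $A$ large, and then $n$ large, gives the hypotheses of Lemma 3(a). ∎

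## 7. Optimality of the rates

**Proposition E.**

(i) For every compact $M$ and Lipschitz $c$, there is a smooth datum as in Theorem B such that $\|J_{1/n}^nf_0-P_1f_0\|_1\ge C^{-1}/n$ for all $n$.

(ii) For $M=[-1,1]$, $\psi=0$ and $c=(x-y)^2/2$, and for every $n\ge1$,
$$\lim_{\tau\to0}\|J_\tau^n\delta_0-P_{n\tau}\delta_0\|_1\ge C^{-1}\frac{\log(n+1)}n .$$

*Proof.* (i) Let $\zeta$ be a Neumann eigenfunction with $L\zeta=-\lambda\zeta$, $\lambda>0$ and $\int\zeta^2=1$. Take $f_0=1/m(M)+\varepsilon\zeta$, and put $z_k=\int\zeta J^kf_0$. Then $D_k(\zeta)=z_{k-1}-(1+\lambda\tau)z_k$. Also $\sum_ka_k\le H(f_0)-\min H\le C\varepsilon^2$. By (8), with $\tau=1/n$,
$$z_n=\varepsilon(1+\lambda/n)^{-n}+O(\varepsilon^2/n).$$
On the other hand, $\int\zeta P_1f_0=\varepsilon e^{-\lambda}$, and $(1+\lambda/n)^{-n}-e^{-\lambda}\ge C^{-1}/n$. A small fixed $\varepsilon$ gives (i).

(ii) Define $s_0=0$, and define $s_k\ge1$ by $s_k-1/s_k=s_{k-1}$. Let $G_k$ be the centred Gaussian of variance $\tau s_k^2$, with $G_0=\delta_0$. For $k\geq1$, the function $\tau\log G_k+c(\cdot,y)$ is convex, and it is critical at $x$ when $y=(s_{k-1}/s_k)x$.

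So the plan induced from $G_k|_M$ by this dilation is adapted to $G_k$, and its second marginal is at most $G_{k-1}|_M$. Lemma 2(b) and induction give $J^n\delta_0\ge G_n$ on $M$. By the method of images, $P_{n\tau}\delta_0\ge\mathcal N(0,2n\tau)$ on $M$.

As $\tau\to0$, the mass of both Gaussians outside $M$ tends to zero. The limit in (ii) therefore equals $\|\mathcal N(0,s_n^2)-\mathcal N(0,2n)\|_1$.

Squaring the recursion gives $s_n^2=2n-\sum_{k=1}^ns_k^{-2}$. Since $1\le s_k^2\le2k$,
$$n\le s_n^2\le2n-\tfrac12\log(n+1).$$
The masses of $[-\sqrt{2n},\sqrt{2n}]$ under the two Gaussians thus differ by at least $C^{-1}(\sqrt{2n}/s_n-1)$. This is at least a constant multiple of $\log(n+1)/n$. ∎
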